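\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oeta}{\Omega_\eta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
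\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Uniqueness and no contact for Oldroyd-B fluid-structure interaction]{Uniqueness of weak solutions and absence of contact for polymeric fluid-structure interaction of Oldroyd-B type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-dimensional Oldroyd-B fluid with centre-of-mass diffusion, coupled to a one-dimensional shell that is either viscoelastic or purely elastic. For an arbitrary reference domain and spatially bounded body forces, we prove that weak solutions are unique, without assuming any additional regularity of either solution. If the forces have one time derivative, the weak solution is strong for positive times. In a periodic channel we prove that no weak solution touches the rigid wall in finite time. There the problem has exactly one global solution for data of any size, and no hypothesis on future degeneracies is needed. The uniqueness theorem appears to be new even for a Newtonian fluid.
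\end{abstract}

\maketitle

\section{Introduction}

Dissolving long molecules in a viscous liquid gives a fluid that can store elastic energy. If the molecules are idealised as Hookean dumbbells, the macroscopic description is the Oldroyd-B system. Mensah \cite{Me} coupled this system, in two dimensions, to a viscoelastic shell. He showed that weak and strong solutions exist for as long as the geometry does not degenerate, and that weak-strong uniqueness holds.

That result leaves open whether two weak solutions can share the same data, whether a degeneracy can occur, and whether the viscosity of the shell is needed. We address these three questions.

\subsection{Geometric setup and equations of motion}
Let $S^1=\R/2\pi\mathbb Z$, and let $\Omega$ be a smooth bounded connected domain in $\R^2$ or in $S^1\times\R$. Some components of $\partial\Omega$ may be rigid, and we call their union $\Gamma$. The other components are flexible. They are parametrised by a smooth embedding $\varphi$ of a finite union $\omega$ of copies of $S^1$, with outer unit normal $\bn$. A displacement $\eta:\omega\to\R$ moves them to the image of $\varphi_\eta=\varphi+\eta\bn$. The deformed domain is $\Oeta$ and its outer normal is $\bn_\eta$. We consider two settings.
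\begin{itemize}
\item[(G)] \emph{General reference domain.} We fix $L>0$ such that $(y,s)\mapsto\varphi(y)+s\bn(y)$ is a diffeomorphism of $\omega\times(-L,L)$ onto a set disjoint from $\Gamma$. We put $\gap(\eta)=L-\|\eta\|_{L^\infty}$.
\item[(C)] \emph{Periodic channel.} Here $\Omega=S^1\times(0,1)$, the bottom is rigid and the top is flexible. Thus $\Oeta=\{(y,z):0<z<1+\eta(y)\}$. We put $\gap(\eta)=\min(1+\eta)$ and $L=1$.
\end{itemize}
In both cases, a \emph{degeneracy} means that $\gap(\eta)$ reaches zero.

The unknowns are the displacement $\eta$, the velocity $\bu$, the pressure $p$, the polymer number density $\rho$ and the symmetric extra stress $\bT$. They solve
\begin{equation}\label{system}
\begin{aligned}
\Div\bu&=0, &\partial_t\bu+(\bu\cdot\nabla)\bu&=\Div\mathbb S+\bff,\\
\partial_t\rho+\bu\cdot\nabla\rho&=\Delta\rho,\qquad
&\partial_t\bT+(\bu\cdot\nabla)\bT&=(\nabla\bu)\bT+\bT(\nabla\bu)^\top-2(\bT-\rho\mathbb I)+\Delta\bT
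\end{aligned}
\end{equation}
in $\Oeta$, where $\mathbb S=2\bD\bu-p\mathbb I+\bT$ and $\bD\bu$ is the symmetric gradient. On $\omega$ we have
\begin{equation}\label{shell}
\Box\eta:=\partial_t^2\eta-\gamma\partial_t\partial_y^2\eta+\partial_y^4\eta
=g-(\mathbb S\bn_\eta)\circ\varphi_\eta\cdot\bn\,|\partial_y\varphi_\eta|.
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\bu\circ\varphi_\eta=(\partial_t\eta)\bn,\qquad \bu|_\Gamma=0,\qquad
\bn_\eta\cdot\nabla\rho=0,\quad(\bn_\eta\cdot\nabla)\bT=0\ \text{ on }\partial\Oeta,
\end{equation}
and $(\eta,\partial_t\eta,\bu,\rho,\bT)$ starts from $(\eta_0,\eta_\star,\bu_0,\rho_0,\bT_0)$. As in \cite{Me}, the positive material constants are set to one. We keep the shell viscosity $\gamma\ge0$ as a parameter, since it may vanish.

For the diffusive Oldroyd-B system on a fixed two-dimensional domain, see \cite{BB,CK}. Polymeric fluids with a moving elastic boundary were first analysed in \cite{BM}, and \eqref{system}--\eqref{bc} with $\gamma>0$ is the subject of \cite{Me}. Three-dimensional versions are treated in \cite{Me2,Me3}.

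For Newtonian fluids, weak solutions up to a degeneracy are constructed in \cite{Gr,LR,MS}, and a formulation allowing contact is given in \cite{CGH}. Strong solutions up to a degeneracy are obtained in \cite{Br} for $\gamma>0$ and in \cite{SSu} for an undamped beam. Grandmont and Hillairet \cite{GH} proved that strong solutions in the channel do not touch the bottom if $\gamma>0$. Liu \cite{Liu} recently did the same for $\gamma=0$, and also proved smoothing estimates. Both works concern unforced Newtonian flow with $(\bu_0,\eta_0,\eta_\star)\in H^1\times H^3\times H^1$.

Less is known about uniqueness. For a rigid body in a planar viscous fluid, weak solutions are unique by Glass and Sueur \cite{GS}. For elastic structures, the results known to us are of weak-strong type \cite{SSr,BMSS,Me}. In two dimensions, Schwarzacher and Sroczinski \cite{SSr} require that $\partial_t\bu$, for one of the two solutions, is square integrable in time with values in the dual of a Sobolev space of \emph{non-solenoidal} fields. They point out that the earlier argument in \cite{GGP} seems to need such a property as well. The energy does not provide it.

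\subsection{Work plan}
Section \ref{sec:prelim} fixes the notation and states the results. Section \ref{sec:apriori} contains the a priori estimates, including the lower bound on the gap in the channel. We use the test function of \cite{GH}, together with the idea from \cite{Liu} of regularising it on a length that depends on the height. The new difficulty is the extra stress. Its usual $L^2$ bound is exponential in a Ladyzhenskaya constant, and that constant blows up as the gap closes. We prove a polynomial bound with a small enough exponent.

Section \ref{sec:weak} constructs weak solutions by a Galerkin method. Section \ref{sec:unique} proves uniqueness. We show that every weak solution has half a time derivative in $L^2$, and that this suffices to estimate the difference of two solutions. Half-order time derivatives and the use of the Hilbert transform in parabolic problems go back to Lions \cite{Li} and Kaplan \cite{Ka}. Resolvent estimates for the linearised undamped beam problem appear in \cite{BT}. In Section \ref{sec:strong} we apply the difference estimate to time translates and obtain strong solutions.

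\section{Preliminaries and main results}\label{sec:prelim}

We write $H^r=W^{r,2}$, and $L^pX$, $H^rX$ for spaces of $X$-valued functions of time. The symbol $\|\cdot\|$ is the spatial $L^2$ norm, and $\|\cdot\|_\infty$ is the supremum over all variables present. The subscripts $t,y,z$ denote derivatives, and $(\nabla\bu)_{ij}=\partial_ju_i$. Fourier coefficients on each circle of $\omega$ are written $\xi(k)$, and $\jk=1+|k|$. Ladyzhenskaya's inequality gives $L^\infty L^2\cap L^2H^1\subset L^4L^4$ in two dimensions.

Let $\cO=\{\eta:\|\eta\|_{H^2}\le R,\ \gap(\eta)\ge1/R\}$ with $R$ large. This set is convex. Constants may depend on $R$, except in Sections \ref{sec:stress} and \ref{sec:distance}. For $\eta\in\cO$ we use a Hanzawa transform based on a Poisson extension:
\[
\Psi\big(\varphi(y)+s\bn(y)\big)=\varphi(y)+\big(s+\beta(s)\tilde\eta(y,s)\big)\bn(y),
\qquad \tilde\eta=\sum_k\eta(k)e^{iky+\varepsilon|k|s},\quad -L<s\le0,
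\]
and $\Psi$ is the identity elsewhere. In (C) we take $\beta=1+s$. In (G), $\beta$ is smooth, equals $1$ near $0$, vanishes near $-L$, and satisfies $0\le\beta'\le(L-\frac1{2R})^{-1}$. We have $\min\eta\le\tilde\eta\le\max\eta$ and $|\partial_s\tilde\eta|\lesssim\varepsilon R$. Hence, for small $\varepsilon$, the map $\Psi:\Omega\to\Oeta$ is a $C^1$ diffeomorphism, uniformly in $\eta\in\cO$. Put
\[
J=\det\nabla\Psi,\qquad P=J^{-1}\nabla\Psi,\qquad M=JP^\top P .
\]
The map $\eta\mapsto\tilde\eta$ gains half a derivative, and $H^{1/2}(\Omega)\subset L^4(\Omega)$. So if $c_\eta$ is any of $J,P,M,\nabla\Psi$ or their inverses, and $\eta,\zeta\in\cO$, then
\begin{equation}\label{coeff}
\begin{gathered}
\|c_\eta\|_{W^{1,4}}\lesssim1,\qquad
\|c_\eta-c_\zeta\|_{W^{1,4}}\lesssim\|\eta-\zeta\|_{H^2},\qquad
\|c_\eta-c_\zeta\|\lesssim\|\eta-\zeta\|_{H^{1/2}},\\
\|\partial_tc_\eta\|+\|\Psi_t\|_{H^1}\lesssim\|\eta_t\|_{H^{1/2}},\qquad\|\Psi_t\|_{L^4}\lesssim\|\eta_t\|.
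\end{gathered}
\end{equation}

Let $V$ consist of the solenoidal fields $W\in H^1(\Omega)$ that vanish on $\Gamma$ and for which $W\circ\varphi$ is parallel to $\bn$. The flux $\fl W=|\varphi_y|\,W\circ\varphi\cdot\bn$ has integral zero over $\omega$. There is a linear right inverse $\cE$ of $\fl$ on functions of integral zero, and
\begin{equation}\label{trace}
\|\fl W\|_{H^{r-1/2}}\lesssim\|W\|_{H^r},\qquad\|\cE\xi\|_{H^r}\lesssim\|\xi\|_{H^{r-1/2}},\qquad r=0,1 .
\end{equation}
To define $\cE$, use the stream function $\sum_{k\ne0}(ik)^{-1}\xi(k)(1+|ks|)e^{iky-|ks|}$, cut off in $s$. Locally constant $\xi$ are lifted by finitely many fixed smooth fields.

Define $\kappa$ by $\bn_y=\kappa\varphi_y$, and put $a=|\varphi_y|(1+\kappa\eta)$, which is bounded below on $\cO$. The map $\Psi$ preserves the normal lines. Hence the Piola transform $\bw=(PW)\circ\Psi^{-1}$ is a solenoidal $H^1$ field with $\bw|_\Gamma=0$ and $\bw\circ\varphi_\eta=\phi\bn$ if and only if $W\in V$ and $\fl W=a\phi$.

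\subsection{The concept of solutions and the main results}
Our data satisfy
\begin{equation}\label{data}
\begin{gathered}
\bff\in L^2_{\rm loc}([0,\infty);L^2+L^\infty),\qquad g\in L^2_{\rm loc}([0,\infty);L^2(\omega)),\\
\eta_0\in H^2(\omega),\quad\gap(\eta_0)>0,\quad\eta_\star\in L^2(\omega),\qquad
\bu_0,\rho_0,\bT_0\in L^2(\Omega_{\eta_0}),\quad\rho_0\ge0,\quad\bT_0=\bT_0^\top\ge0 .
\end{gathered}
\end{equation}
Moreover, $\bu_0$ is solenoidal. Its normal trace is that of $\eta_\star\bn$ on the flexible boundary and zero on $\Gamma$.

The moving boundary limits the regularity of test functions. By a \emph{test function} we mean an element of $L^\infty L^2\cap L^2H^1$ on the moving domain whose time derivative lies in $L^{4/3}L^{4/3}$.

\begin{definition}[Weak solution]\label{def:weak}
We call $(\eta,\bu,\rho,\bT)$ a \emph{weak solution} on $[0,T]$ if the following hold. The identities are understood after integration from $0$ to $t$, with the given initial values.
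\begin{itemize}
\item[(a)] We have $\eta\in L^\infty H^2\cap W^{1,\infty}L^2$, $\gamma\eta_t\in L^2H^1$, $\eta(0)=\eta_0$ and $\inf_t\gap(\eta)>0$. Further, $\bu,\rho,\bT\in L^\infty L^2\cap L^2H^1$, $\bT$ is symmetric, and $\bu$ is solenoidal and satisfies its boundary conditions in \eqref{bc}.
\item[(b)] For all scalar and matrix-valued test functions $\psi$ and $\mathbb Y$,
\begin{align*}
\ddt\int_{\Oeta}\rho\psi&=\int_{\Oeta}\rho(\psi_t+\bu\cdot\nabla\psi)-\nabla\rho\cdot\nabla\psi,\\
\ddt\int_{\Oeta}\bT:\mathbb Y&=\int_{\Oeta}\bT:(\mathbb Y_t+\bu\cdot\nabla\mathbb Y)-\nabla\bT\cdot\nabla\mathbb Y
+\big((\nabla\bu)\bT+\bT(\nabla\bu)^\top-2\bT+2\rho\mathbb I\big):\mathbb Y .
\end{align*}
\item[(c)] For all solenoidal test functions $\bw$ and all $\phi\in L^2H^2\cap H^1L^2$ with $\bw|_\Gamma=0$ and $\bw\circ\varphi_\eta=\phi\bn$,
\begin{equation}\label{weak}
\begin{aligned}
\ddt\Big(\int_{\Oeta}\bu\cdot\bw+\int_\omega\eta_t\phi\Big)
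={}&\int_{\Oeta}\bu\cdot\bw_t+(\bu\otimes\bu-2\bD\bu-\bT):\nabla\bw+\bff\cdot\bw\\
&+\int_\omega\eta_t\phi_t-\gamma\eta_{ty}\phi_y-\eta_{yy}\phi_{yy}+g\phi .
\end{aligned}
\end{equation}
\item[(d)] With $E=\frac12\big(\|\bu\|^2+\|\eta_t\|^2+\|\eta_{yy}\|^2+\int_{\Oeta}\tr\bT\big)$ and $D=2\|\bD\bu\|^2+\gamma\|\eta_{ty}\|^2$,
\[
E(t)+\int_0^t\Big(D+\int_{\Oeta}\tr\bT\Big)\le E(0)+\int_0^t\Big(\int_{\Oeta}(2\rho+\bff\cdot\bu)+\int_\omega g\eta_t\Big).
\]
\end{itemize}
\end{definition}

In \cite{Me} the viscous term is written as $\nabla\bu:\nabla\bw$. This changes \eqref{weak} by a term of order zero on $\omega$, which vanishes in (C), and our proofs apply to either form. By the trace theorem, (a) implies $\eta_t\in L^2H^{1/2}$. We always use the representatives that are weakly continuous in time.

\begin{theorem}[Existence and uniqueness]\label{thm:unique}
Consider (G) or (C), with $\gamma\ge0$ and data satisfying \eqref{data}. There is $T_*\in(0,\infty]$ and a quadruple that is a weak solution on $[0,T]$ for all $T<T_*$. Either $T_*=\infty$, or $\gap(\eta(t))\to0$ as $t\to T_*$.

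If $\bff\in L^2_{\rm loc}([0,\infty);L^\infty)$, then any two weak solutions with these data coincide on their common interval of existence.
\end{theorem}

\begin{theorem}[No contact]\label{thm:contact}
Consider (C), with $\gamma\ge0$ and data satisfying \eqref{data}. For every $T_0<\infty$ there is $c>0$, depending only on $T_0$, $\gamma$ and the data, such that every weak solution on an interval $[0,T]\subset[0,T_0]$ satisfies $1+\eta\ge c$. In particular, $T_*=\infty$.
\end{theorem}

\begin{theorem}[Weak solutions are strong]\label{thm:strong}
Consider (G) or (C), with $\gamma\ge0$ and data satisfying \eqref{data}. Let $\bff\in L^2L^\infty$, $\bff_t\in L^2(L^2+L^\infty)$ and $g_t\in L^2L^2$ on $(0,T)$. Then, on every compact subinterval of $(0,T)$, a weak solution on $[0,T]$ satisfies
\[
\bu,\rho,\bT\in H^1L^2\cap L^\infty H^1\cap L^2H^2,\qquad
\eta\in H^2L^2\cap W^{1,\infty}H^1\cap H^1H^2\cap L^\infty H^3\cap L^2H^4 .
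\]
There is a pressure $p\in L^2H^1$ such that \eqref{system}--\eqref{bc} hold almost everywhere.
\end{theorem}

The last class is that of the strong solutions in \cite{Me}. In the channel, for such forces and every $\gamma\ge0$, each datum \eqref{data} therefore has exactly one global weak solution. It never touches the bottom and is strong for $t>0$. The choice $\rho_0=0$, $\bT_0=0$ gives the Navier--Stokes case.

\begin{remark}[Sharpness]\label{rem:sharp}
In Theorem \ref{thm:unique}, $L^\infty$ cannot be replaced by $L^r$ for any $r<\infty$, and the case $T_*<\infty$ does occur.

To see this, take $\Omega=S^1\times(0,1)$ with both walls flexible, $L=\frac12$, $g=0$ and $\bff=G'(z)\be_2$. Let $\bu=d'(t)\be_2$, $\rho=1$ and $\bT=\mathbb I$, with $\eta=d(t)$ on the top and $\eta=-d(t)$ on the bottom. Put $p=G(z)-d''z+c(t)$. For a suitable $c$, this solves the system exactly when
\[
3d''=G(1+d)-G(d).
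\]
Let $m>4$ and $G(z)=3m(m-1)\min\{(z-1)_+,1\}^{1-2/m}$. Then $\bff$ is independent of time and lies in $L^r$ for all $r<m/2$. Both $d=0$ and $d=t^m$ are solutions starting from rest.

If instead $\bff=\be_2$, then $d=t^2/6$, and $\|\eta\|_{L^\infty}$ reaches $L$ in finite time.
\end{remark}

\subsection{The system on the reference domain}
Write $\bu\circ\Psi=PU$, $\nabla_\eta W=\nabla(PW)(\nabla\Psi)^{-1}$, and let $\bD_\eta W$ be the symmetric part of $\nabla_\eta W$. Define
\begin{gather*}
\langle AU,W\rangle=2\int_\Omega J\,\bD_\eta U:\bD_\eta W,\qquad
\fm(U,W)=\int_\Omega MU\cdot W+\int_\omega a^{-2}\fl U\,\fl W,\\
\langle F,W\rangle=\int_\Omega J\big[PU\cdot P_tW+PU\cdot(\nabla_\eta W)(PU-\Psi_t)-\bT\circ\Psi:\nabla_\eta W+\bff\circ\Psi\cdot PW\big].
\end{gather*}
By \eqref{coeff}, the Piola transform preserves the class of test functions, $\|\nabla_\eta W\|\lesssim\|W\|_{H^1}$, and $F\in L^2V'+L^{4/3}L^{4/3}$. Korn's inequality gives $\|U\|_{H^1}^2\lesssim\langle AU,U\rangle+\|U\|^2$.

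Put
\[
\fp=a^{-1}\eta_t,\qquad\fq=a^{-1}(\eta_{yyyy}-\gamma\eta_{tyy}-g)-\eta_t\,\partial_t(a^{-1}),\qquad\Phi=\partial_t\fp+\fq .
\]
Taking $\phi=a^{-1}\fl W$ in \eqref{weak}, we find
\begin{equation}\label{ref}
\partial_t(MU)+AU+\Phi\circ\fl=F,\qquad\Box\eta=a\Phi+g,\qquad\fl U=a\eta_t .
\end{equation}
The first equation is tested with $W\in V$ such that $\fl W\in H^2$. It says that $\ddt\fm(U,W)=\langle F-AU,W\rangle-\langle\fq,\fl W\rangle$.

Similarly, $S=(S_\rho,S_\bT)=J\,(\rho,\bT)\circ\Psi$ satisfies
\begin{equation}\label{refS}
\partial_tS+BS=K\in L^2(H^1)'+L^{4/3}L^{4/3},
\end{equation}
where, with $\nabla^\Psi Y=\nabla Y(\nabla\Psi)^{-1}$,
\begin{align*}
\langle BS,Y\rangle&=\int_\Omega J\,\nabla^\Psi(S/J)\cdot\nabla^\Psi Y,\\
\langle K,Y\rangle&=\int_\Omega S\cdot(\nabla^\Psi Y)(PU-\Psi_t)
+\big((\nabla_\eta U)S_\bT+S_\bT(\nabla_\eta U)^\top-2S_\bT+2S_\rho\mathbb I\big):Y_\bT .
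\end{align*}

\section{A priori estimates}\label{sec:apriori}

\subsection{The solute}
\begin{proposition}\label{prop:solute}
Suppose (a) and (b) of Definition \ref{def:weak} hold. Then $\rho\ge0$, $\bT\ge0$, $\|\rho(t)\|\le\|\rho_0\|$, and
\begin{equation}\label{L2}
\frac12\ddt\|\bT\|^2+\|\nabla\bT\|^2+2\|\bT\|^2=2\int_{\Oeta}\nabla\bu:\bT^2+2\int_{\Oeta}\rho\tr\bT .
\end{equation}
If $\eta(t)\in\cO$ for all $t$, then the norms of $\rho,\bT$ in $L^\infty L^2\cap L^2H^1$ are bounded in terms of $R$, $T$, $\|\rho_0\|$, $\|\bT_0\|$ and $\|\nabla\bu\|_{L^2L^2}$.
\end{proposition}

\begin{proof}
By \eqref{refS} and \eqref{coeff}, the function $(\rho,\bT)\circ\Psi\in L^2H^1\cap L^4L^4$ has its time derivative in the dual of this space. The usual chain rule therefore applies to $C^1$ functions of $\rho$ or $\bT$ with Lipschitz gradient. The transport terms cancel by Reynolds' theorem. The functions $\rho^2$, $\min\{\rho,0\}^2$ and $|\bT|^2$ give the claims on $\rho$ and the identity \eqref{L2}. The last assertion follows from Gr\"onwall's lemma and
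\[
\int|\nabla\bu||\bT|^2\le\tfrac14\|\bT\|_{H^1}^2+C\|\nabla\bu\|^2\|\bT\|^2 .
\]

Let $\bT_-\le0$ be the negative part of $\bT$. It is the gradient of $\frac12|\bT_-|^2$, and $\bT\bT_-=\bT_-^2$. Also $\nabla\bT\cdot\nabla\bT_-\ge|\nabla\bT_-|^2$, because $\bT\mapsto\bT_-$ is the projection onto a convex cone. Since $\rho\tr\bT_-\le0$, the same argument gives $\ddt\|\bT_-\|^2\lesssim(1+\|\nabla\bu\|^2)\|\bT_-\|^2$. Hence $\bT_-=0$.
\end{proof}

\subsection{The extra stress in a narrow gap}\label{sec:stress}
For the rest of this section we consider a weak solution in (C) on $[0,T]\subset[0,T_0]$. Put
\[
h=1+\eta,\qquad\Sigma=\int_\omega\frac{\dd y}{h},\qquad\Sigma_*=\sup_{[0,T]}\Sigma<\infty .
\]
Constants now depend only on $T_0$, $\gamma$ and the data, and \emph{not on $\min h$}.

The mean of $h$ is conserved, so $\Sigma\gtrsim1$. The horizontal components of $\bu$ and of any admissible $\bw$ lie in $H^1_0$. Integration by parts therefore gives $2\int\bD\bu:\nabla\bw=\int\nabla\bu:\nabla\bw$, and in particular $\|\nabla\bu\|^2\le D$. The energy inequality and $\bT\ge0$ yield
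\begin{equation}\label{energy}
\sup_t\big(\|\bu\|+\|h_t\|+\|h\|_{H^2}+\|\bT\|_{L^1}+\|\rho\|\big)+\int_0^TD\lesssim1 .
\end{equation}

We need three elementary facts (compare \cite{GH,Liu}):
\begin{equation}\label{geom}
|h_y|\lesssim h^{1/3},\qquad\int_\omega\frac{h_y^4}{h^2}\lesssim1,\qquad(\min h)^{-1/3}\lesssim\Sigma .
\end{equation}
For the first, take $s=\pm h(y)^{2/3}$ in $0<h(y+s)\le h(y)+sh_y(y)+C|s|^{3/2}$. The second follows from $\int h_y^4h^{-2}=3\int h_y^2h_{yy}h^{-1}$. By the first, $h^{2/3}$ is Lipschitz. So $h\sim h(y)$ on the interval $I_y$ with centre $y$ and length $\ell=c\,h(y)^{2/3}$, if $c$ is small. This gives the third.

Let $d(y)$ and $v(y)$ be the $L^2(0,h(y))$ norms of $\nabla\bu(y,\cdot)$ and $\bu(y,\cdot)$, and let $Q=\int_0^hu_1\dd z$. Since $\bu$ vanishes at the bottom,
\begin{equation}\label{column}
v\le hd,\qquad\sup_z|\bu|^2\le2vd,\qquad h_t=-Q_y,\qquad\int_\omega\Big(\frac{Q^2}{h^3}+\frac{h_t^2}{h}\Big)\lesssim D .
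\end{equation}

Finally, let $\bw\in H^1$ be solenoidal, zero at the bottom and equal to $\phi\be_2$ at the top. Then $\int_\omega\phi\,b(y,h)\dd y=\int_{\Oeta}\bw\cdot\nabla b$ for scalar $b$. Applying this to the boundary term gives, for a matrix field $\mathbb B$,
\[
\int_{\Oeta}\mathbb B:\nabla\bw=\int_{\Oeta}\bw\cdot\big(\nabla(\mathbb B_{22}-h_y\mathbb B_{21})-\Div\mathbb B\big).
\]
Consequently,
\begin{equation}\label{parts}
\Big|\int_{\Oeta}\mathbb B:\nabla\bw\Big|\lesssim\int_{\Oeta}|\bw||\nabla\mathbb B|+\int_{\Oeta}|\bw||h_{yy}||\mathbb B| .
\end{equation}

\begin{proposition}\label{prop:stress}
Let $X=\|\bT\|^2$, $G=\|\nabla\bT\|$ and $\tau(y)=h^{-1}\int_0^h|\bT|\dd z$. Then
\[
\sup_tX+\int_0^TG^2\lesssim\Sigma_*^{5/4},\qquad\int_0^T\|h^{1/3}\tau\|_{L^\infty(\omega)}\lesssim\Sigma_*^{9/10}.
\]
\end{proposition}

\begin{proof}
Put $\theta(y,\sigma)=|\bT|(y,\sigma h(y))$ for $0<\sigma<1$, so that $\tau=\int_0^1\theta\dd\sigma$. We have $\int h\tau\lesssim1$, $\int h\tau^2\le X$ and $\int h\tau_y^2\lesssim G^2$. In particular,
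\[
\|\tau\|_{L^\infty}\le\min\tau+\int|\tau_y|\lesssim1+\Sigma^{1/2}G .
\]
Hence the mean $\bar\tau(y)$ of $\tau$ over $I_y$ obeys
\begin{equation}\label{three}
h^{5/3}\bar\tau\lesssim1,\qquad h^{5/6}\bar\tau\lesssim X^{1/2},\qquad\bar\tau\lesssim1+\Sigma^{1/2}G .
\end{equation}

Fix $y$, and write $h=h(y)\lesssim\ell$ and $\bar\tau=\bar\tau(y)$. In $L^2(I_y\times(0,1))$, the functions $\theta$, $\theta_y$, $\theta_\sigma$ have norms at most $Ch^{-1/2}X^{1/2}$, $Ch^{-1/2}G$, $Ch^{1/2}G$. By Poincar\'e's inequality, $\|\theta-\bar\tau\|\lesssim h^{-1/2}\min\{X^{1/2},\ell G\}$. The trace inequality then gives
\[
\|\theta(y,\cdot)-\bar\tau\|_{L^2(0,1)}^2\lesssim\|\theta-\bar\tau\|\big(\|\theta_y\|+\ell^{-1}\|\theta-\bar\tau\|\big)\lesssim h^{-1}G\min\{X^{1/2},\ell G\}.
\]
Therefore
\begin{equation}\label{cell}
\Theta(y):=\int_0^h|\bT|^2\dd z\lesssim h\bar\tau^2+X^{1/2}G,\qquad\tau\lesssim\bar\tau+h^{-1/6}G .
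\end{equation}

We apply \eqref{parts} with $\bw=\bu$ and $\mathbb B=\bT^2$. By \eqref{column}, \eqref{three} and \eqref{cell},
\[
\int_{\Oeta}|\bu|^2|\bT|^2\le2\int_\omega vd\,\Theta\lesssim DX+D^{1/2}X^{1/2}G .
\]
So the first term in \eqref{parts} is at most $\epsilon G^2+C_\epsilon DX$ for any $\epsilon>0$. The second is at most
\[
C\int_\omega|h_{yy}|\,d\,h^{1/2}\Theta\lesssim D^{1/2}\sup_y\big(h^{3/2}\bar\tau^2+X^{1/2}G\big).
\]
Here we use all three bounds in \eqref{three}:
\[
h^{3/2}\bar\tau^2=(h^{5/3}\bar\tau)^{4/5}(h^{5/6}\bar\tau)^{1/5}\,\bar\tau\lesssim X^{1/10}(1+\Sigma^{1/2}G).
\]
Since $\Sigma X^{1/5}\le X+\Sigma^{5/4}$, the identity \eqref{L2} yields
\[
X'+G^2\lesssim(1+D)(X+\Sigma^{5/4}).
\]
Gr\"onwall's lemma proves the first claim. Next, \eqref{three} and \eqref{cell} give
\[
h^{1/3}\tau\lesssim\bar\tau^{4/5}+G\lesssim(1+\Sigma^{1/2}G)^{4/5}+G .
\]
By the first claim, the time integral of this is at most $C\Sigma_*^{2/5+1/2}$.
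\end{proof}

\subsection{The distance estimate}\label{sec:distance}
Let $\delta=\varepsilon h^{3/4}$, where $\varepsilon>0$ is small. For each $t$, let $q\in H^5(\omega)$ solve
\begin{equation}\label{q}
q+\delta^4q_{yyyy}=h_y,\qquad\text{and put}\qquad r=h_y-q,\quad N^2=\|q_{yy}\|^2+\|\delta^2q_{yyyy}\|^2 .
\end{equation}
After division by $\delta^4$ this is a coercive problem in $H^2$. Its coefficient lies in $H^1L^2$ and its right-hand side in $H^1H^{-1}$. Hence $q$ exists and belongs to $H^1H^2$.

Liu \cite{Liu} uses a second-order equation with length $h^{2/3}$. The choice \eqref{q} turns the bending term into an exact square and makes all remainders sublinear in $\Sigma$.

\begin{lemma}\label{lem:q}
If $\varepsilon$ is small enough in terms of \eqref{energy}, then
\[
\|q_y\|\lesssim1,\qquad|q|\lesssim h^{1/3},\qquad\|q_t\|+\|\delta^2q_{tyy}\|\lesssim D^{1/2}\Sigma^{3/8}.
\]
\end{lemma}

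\begin{proof}
By \eqref{geom}, $\|\delta_y\|_{L^\infty}+\|\delta^{1/2}\delta_{yy}\|\lesssim\varepsilon$. Write $\tn{\zeta}=\|\zeta\|+\|\delta^2\zeta_{yy}\|$. Integrating $\int\delta^2\zeta_y^2$ by parts, and then using $W^{1,1}\subset L^\infty$ for $\delta\zeta^2$, we get
\[
\|\delta\zeta_y\|+\|\delta^{1/2}\zeta\|_{L^\infty}\lesssim\tn{\zeta},
\]
uniformly for small $\varepsilon$. Testing \eqref{q} with $-q_{yy}$ gives
\[
\|q_y\|^2+\|\delta^2q_{yyy}\|^2+4\int\delta^3\delta_yq_{yy}q_{yyy}=\int h_{yy}q_y .
\]
The third term is $O(\varepsilon)\tn{q_y}^2$. So $\tn{q_y}\lesssim1$, and hence $\|r_y\|\lesssim1$. Since $r=\delta^4q_{yyyy}$,
\[
\|r/\delta\|^2=-\int(\delta^2r)_yq_{yyy}\lesssim\|r_y\|+\varepsilon\|r/\delta\| .
\]
Thus $r^2/\delta$ is bounded in $W^{1,1}$. This gives $|r|\lesssim h^{3/8}$ and $|q|\lesssim h^{1/3}$.

The time derivative solves $q_t+\delta^4q_{tyyyy}=-Q_{yy}-3rh_t/h$. Testing with $q_t$ gives
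\[
\|q_t\|^2+\int q_{tyy}(\delta^4q_t)_{yy}=-\int Qq_{tyy}-3\int\frac{rh_t}{h}q_t .
\]
The terms in which a derivative falls on $\delta^4$ are $O(\varepsilon)\tn{q_t}^2$. For the one containing $\delta_{yy}$, use the bound $\|\delta^2q_{tyy}\|\,\|\delta^{1/2}\delta_{yy}\|\,\|\delta^{1/2}q_t\|_{L^\infty}$. Now fix $\varepsilon$. By \eqref{column} and \eqref{geom},
\[
\tn{q_t}\lesssim\|Qh^{-3/2}\|+\|h_th^{-1/2}\|\,(\min h)^{-1/8}\lesssim D^{1/2}\Sigma^{3/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
Let $\vartheta(\sigma)=3\sigma^2-2\sigma^3$ on $[0,1]$ and $\vartheta=1$ on $[1,\infty)$. We test \eqref{weak} with
\[
\psi=q\,\vartheta(z/h),\qquad\bw=(\psi_z,-\psi_y),\qquad\phi=-q_y .
\]
The first term on the right is to be read as
\begin{equation}\label{curl}
\int_{\Oeta}\bu\cdot\bw_t=\int_{\Oeta}(\partial_yu_2-\partial_zu_1)\psi_t+\int_\omega h_th_yq_t .
\end{equation}
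To justify this, replace $h$ inside $\vartheta$ by its mollification in $y$ at scale $\varsigma$, minus $C\varsigma$. The new height lies below $h$, so the new field is admissible with the same $\phi$, and \eqref{curl} is an integration by parts. As $\varsigma\to0$, the fields converge in $L^2H^1$ and, for each $t$, in $L^2$. The functions $\psi_t$ converge in $L^2L^2$. So we may pass to the limit.

By Lemma \ref{lem:q} and \eqref{geom},
\[
\|\bw\|^2\lesssim\int_\omega\big(q^2/h+hq_y^2\big)\lesssim\Sigma^{1/3},\qquad
\|\psi_t\|^2\lesssim\int_\omega\big(hq_t^2+q^2h_t^2/h\big)\lesssim D\Sigma^{3/4},
\]
and
\[
\|\psi_{yy}\|^2\lesssim\int_\omega\Big(hq_{yy}^2+\frac{h_y^2}{h}q_y^2+\frac{q^2}{h}\Big(h_{yy}^2+\frac{h_y^4}{h^2}\Big)\Big)\lesssim N^2+\Sigma .
\]
We now go through the terms of \eqref{weak}.

\emph{Bending.} By \eqref{q}, $\int\eta_{yy}\phi_{yy}=\int h_yq_{yyyy}=N^2$.

\emph{Viscosity.} Since $u_1\in H_0^1$, we have $\int\partial_yu_1\psi_{yz}=\int\partial_zu_1\psi_{yy}$. Since $\vartheta'''=-12$ on $(0,1)$, we have $\int_0^h\partial_zu_1\psi_{zz}\dd z=12qQ/h^3$. Hence
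\[
\int_{\Oeta}\nabla\bu:\nabla\bw=12\int_\omega\frac{Q(h_y-r)}{h^3}+\int_{\Oeta}(2\partial_zu_1-\partial_yu_2)\psi_{yy}
=6\Sigma'+O\big(D^{1/2}(N+\Sigma^{1/2})\big).
\]
Here we used $\Sigma'=2\int Qh_yh^{-3}$ and $\|rh^{-3/2}\|\lesssim N$. The shell viscosity contributes $O(D^{1/2}N)$.

\emph{Inertia.} The term $\int\eta_t\phi_t=-\int Qq_{tyy}$ and the right-hand side of \eqref{curl} are $O(D\Sigma^{3/8})$.

\emph{Convection.} We have $|\nabla\bw|\lesssim h^{-2}+|q_y|/h+|\psi_{yy}|$ and $\|q_y\|_{L^\infty}\lesssim N$. Extending $\bu$ by zero below the bottom, we also get $\|\bu\|_{L^4}^2\lesssim D^{1/2}$ uniformly in the gap. So the convective term is at most
\[
C\big(\|\bu/h\|^2+N\|\bu\|\|\bu/h\|+\|\bu\|_{L^4}^2\|\psi_{yy}\|\big)\lesssim D+D^{1/2}(N+\Sigma^{1/2}).
\]

\emph{Extra stress.} By \eqref{parts} and $|\bw|\lesssim h^{-2/3}+|q_y|$, we could bound this term directly, but only $w_1=q\vartheta'/h$ multiplies $h_{yy}$ in the identity preceding \eqref{parts}. That identity gives
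\[
\Big|\int_{\Oeta}\bT:\nabla\bw\Big|\lesssim G\|\bw\|+\int_\omega|q||h_{yy}|\tau\lesssim G\Sigma^{1/6}+\|h^{1/3}\tau\|_{L^\infty}.
\]

The forces, and the terms at times $0$ and $t$, contribute $O(\Sigma_*^{1/6})$ in total. We absorb $N$ by Young's inequality and use \eqref{energy} to obtain
\begin{equation}\label{final}
\Sigma_*\lesssim1+\Sigma_*^{3/8}+T^{1/2}\Sigma_*^{1/2}+\int_0^T\big(G\Sigma_*^{1/6}+\|h^{1/3}\tau\|_{L^\infty}\big).
\end{equation}
By Proposition \ref{prop:stress}, the right-hand side is at most $C\Sigma_*^{9/10}$. Hence $\Sigma_*\lesssim1$, and \eqref{geom} gives $\min h\gtrsim1$.
\end{proof}

\begin{remark}
If $\bff$, $g$, $\rho_0$ and $\bT_0$ vanish, the constant in \eqref{final} does not depend on $T_0$. Then $\min h(t)\gtrsim(1+t)^{-3}$. For strong solutions with $\gamma=0$, the lower bound in \cite{Liu} decays exponentially.
\end{remark}

\section{Weak solutions}\label{sec:weak}

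We prove the existence part of Theorem \ref{thm:unique}. For $\gamma>0$ in (G) it is due to Mensah \cite{Me}. We include a proof that covers $\gamma=0$ and the channel.

\subsection{Galerkin approximation}
Let $H$ be the closure of $V$ in the norm $(\|W\|^2+\|\fl W\|^2)^{1/2}$. The embedding $V\subset H$ is compact, and the data $(\bu_0,\eta_\star)$ define an element of $H$. Choose increasing finite-dimensional spaces with dense unions in $V_0=\{W\in V:\fl W=0\}$ and in the space of pairs $(\rho,\bT)\in H^1(\Omega)$ with $\bT$ symmetric. For $W_0$ in the $n$-th subspace of $V_0$ and a trigonometric polynomial $e$ of degree at most $n$, put
\begin{equation}\label{basis}
\phi=e-\frac{\int ae}{\int a},\qquad W=W_0+\cE(a\phi).
\end{equation}
The pairs $(W,\phi)$ form a finite-dimensional space that depends smoothly on $\eta$.

We look for $\eta^n$ with $\eta^n(0)=\eta_0$ such that $(U^n,\eta^n_t)$ lies in this space, and for $(\rho^n,\bT^n)\circ\Psi^n$ in the $n$-th subspace. We require (b) and (c) of Definition \ref{def:weak} for test functions of the same kind. The initial values are the orthogonal projections of the data. This is a Carath\'eodory system of ordinary differential equations with positive definite mass matrix.

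The solution itself is an admissible test function. Let $E^n_0=\frac12(\|\bu^n\|^2+\|\eta^n_t\|^2+\|\eta^n_{yy}\|^2)$ and $X^n=\|\rho^n\|^2+\|\bT^n\|^2$. Reynolds' theorem gives
\begin{equation}\label{galerkin}
\ddt E_0^n+D^n=\int_{\Omega_{\eta^n}}(\bff\cdot\bu^n-\bT^n:\bD\bu^n)+\int_\omega g\eta^n_t .
\end{equation}
As long as $\eta^n\in\cO$, we also have, as in Proposition \ref{prop:solute},
\[
\ddt X^n+\|\nabla\rho^n\|^2+\|\nabla\bT^n\|^2\lesssim(1+E_0^n+D^n)X^n .
\]
The stress contributes at most $\frac12\int_0^tD^n+t\sup X^n$ to the time integral of \eqref{galerkin}. Moreover, $\|\eta^n(t)-\eta_0\|_{L^\infty}\lesssim t^{1/2}$. We choose $R$ large and use a continuity argument. It gives $\eta^n\in\cO$, and uniform bounds in the spaces of Definition \ref{def:weak}(a), on an interval $[0,T]$. Here $T$ depends only on a bound for the norms of the data and on a lower bound for $\gap(\eta_0)$.

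\subsection{Passage to the limit}
Along a subsequence, all unknowns converge weakly, and $\eta^n\to\eta$ in $C([0,T];H^r)$ for $r<2$. Hence the coefficients in \eqref{coeff} converge in $C([0,T];W^{1,p})$ for $p<4$, and their time derivatives converge weakly in $L^2L^2$.

Fix $W_0$ and $e$. The fields $W^n$ given by \eqref{basis} converge in $C([0,T];V)$, and $W^n_t$ converges weakly in $L^2L^2$. By the equation, $\fm^n(U^n,W^n)$ is bounded in $W^{1,4/3}(0,T)$, so we may assume that it converges uniformly. For each $t$ the limit fields $W(t)$ are dense in $H$. Therefore $U^n(t)\rightharpoonup U(t)$ in $H$ for every $t$. Ehrling's lemma and the bound in $L^2V$ give $U^n\to U$ in $L^2H$. By interpolation, $U^n\to U$ in $L^2L^p$ for all $p<\infty$. The same argument applies to $S^n$.

Each term in $A$, $F$, $B$ and $K$ now has at most one factor that converges only weakly, and the shell terms are linear in $\eta^n$. So we can pass to the limit. A general test pair is reached by approximating $W-\cE(a\phi)$ and $\phi$ separately. Thus (a), (b) and (c) hold. Lower semicontinuity in \eqref{galerkin}, combined with (b) for $\mathbb Y=\frac12\mathbb I$, gives (d) for every $t$.

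By Proposition \ref{prop:solute}, the state at the final time is again an admissible datum, so we can iterate. Suppose the steps add up to $T_*<\infty$. The energy is bounded on $[0,T_*)$, so $\eta(t)$ converges uniformly as $t\to T_*$. If the limit had positive gap, then $\eta$ would stay in some $\cO$, and Proposition \ref{prop:solute} would bound $\|\bT\|$. The steps would then be bounded below, which is impossible. Hence $\gap(\eta(t))\to0$. \qed

\section{Uniqueness of weak solutions}\label{sec:unique}

This section uses only (a)--(c) of Definition \ref{def:weak}. Constants may depend on the solutions under consideration, but not on the parameters $\mu$, $\tau$, $\sigma$ and $T$ below.

\subsection{Function spaces}
For $\mu\ge1$ and $\tau\in\R$, put $\lambda=\mu+i\tau$ and $w_k=\jk+|\lambda|/\jk$. Define
\[
\|W\|_{\cX_\lambda}^2=|\lambda|\,\|W\|^2+\|W\|_{H^1}^2,\qquad\|\xi\|_{\cY_\lambda}^2=\sum_kw_k|\xi(k)|^2 .
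\]
For functions of $t\in\R$, we define the norms of $\cX$ and $\cY$ by integrating these expressions for the Fourier transform in time over $\tau$. As sets, $\cX=H^{1/2}L^2\cap L^2H^1$ and $\cY=H^{1/2}H^{-1/2}\cap L^2H^{1/2}$. Primes denote dual spaces.

The maps $\fl$, $\cE$ and $\eta\mapsto\tilde\eta$ are bounded between $\cX_\lambda$ and $\cY_\lambda$, uniformly in $\lambda$. Uniformly in $\mu$,
\begin{equation}\label{embed}
\cX\subset H^{1/4}H^{1/2}\subset L^4L^4,\qquad\cY\subset H^{1/4}L^2\subset L^4L^2,\qquad\|W\|_{L^2L^4}\lesssim\mu^{-1/4}\|W\|_{\cX}.
\end{equation}
Let $d_\sigma Z=Z(\cdot+\sigma)-Z$ and $[Z]^2=\int_0^1\|d_\sigma Z\|_{L^2L^2}^2\sigma^{-2}\dd\sigma$. Then $\int|\lambda|\|\hat Z\|^2\dd\tau\sim\mu\|Z\|_{L^2L^2}^2+[Z]^2$. In particular,
\begin{equation}\label{half}
\|(\partial_t+\mu)Z\|_{\cX'}\lesssim\mu^{1/2}\|Z\|_{L^2L^2}+[Z].
\end{equation}
For coefficients on $\Omega$ we use the norm $\|m\|_{\cA}=\|m\|_{L^\infty W^{1,4}}+\|m_t\|_{L^2L^2}$. On $\omega$ we use the same norm with $H^1$ in place of $W^{1,4}$.

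\begin{lemma}\label{lem:product}
For $0<\sigma\le1$ we have $\|d_\sigma m\|_\infty\lesssim\sigma^{1/6}\|m\|_\cA$. Moreover,
\[
\int_0^1\|d_\sigma m\|_{L^4L^4}^2\frac{\dd\sigma}{\sigma^2}\lesssim\|m\|_\infty^{1/2}\|m\|_\cA^{3/2},\qquad
[mZ]\lesssim\|m\|_\infty^{1/4}\|m\|_\cA^{3/4}\big([Z]+\|Z\|_{L^4L^4}\big).
\]
On $\omega$, multiplication by $m$ has norm at most $C\|m\|_{L^\infty H^1}^{1/4}\|m\|_\cA^{3/4}$ on $\cY$ and on $\cY'$.
\end{lemma}

\begin{proof}
The first bound follows from $\|d_\sigma m\|_{L^\infty L^2}\le\sigma^{1/2}\|m\|_\cA$ and the Gagliardo--Nirenberg inequality. Then
\[
\|d_\sigma m\|_{L^4L^4}^2\le\|d_\sigma m\|_\infty\|d_\sigma m\|_{L^2L^2}\lesssim\sigma^{13/12}\|m\|_\infty^{1/2}\|m\|_\cA^{3/2}.
\]
For the products, write $d_\sigma(mZ)=m(\cdot+\sigma)d_\sigma Z+(d_\sigma m)Z$. On $\omega$, use also that $H^1$ functions are multipliers of $H^{\pm1/2}$, that $L^{4/3}\subset H^{-1/2}$, and that $\cY\subset L^4L^2$.
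\end{proof}

\subsection{Half a derivative in time}
For $\gamma=0$ we cannot expect half a time derivative of $\eta_t$ in $L^2$. We therefore smooth the flux of the test function by one order. A tangential multiplier of this order is also used in \cite{Liu}, for the accelerations. Put
\[
\Lambda=(1+\varepsilon|\partial_y|)^{-1},\qquad\cK U=U-\cE\big((1-\Lambda)\fl U\big),\qquad\text{so that}\quad\fl\cK U=\Lambda\fl U .
\]

\begin{lemma}\label{lem:K}
There is $\varepsilon>0$ such that, for all $\eta\in\cO$ and $U\in V$,
\[
\operatorname{Re}\fm(U,\cK U)\gtrsim\|U\|^2,\qquad\|\cK U\|_{H^r}+\|\fl\cK U\|_{H^{r+1/2}}\lesssim\|U\|_{H^r}\quad(r=0,1).
\]
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{trace}. Let $\xi=\fl U$ and $\nu=\Lambda^{1/2}\xi$. Then $\|(1-\Lambda)\xi\|_{H^{-1/2}}\le\varepsilon^{1/2}\|\nu\|$. We have
\[
\Big|\Big(\frac{1+\varepsilon|l|}{1+\varepsilon|k|}\Big)^{1/2}-1\Big|\le(\varepsilon|k-l|)^{1/2},
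\qquad\sum_j|j|^{1/2}|a^{-2}(j)|\lesssim1 .
\]
So $\Lambda^{1/2}a^{-2}\Lambda^{-1/2}-a^{-2}$ has norm $O(\varepsilon^{1/2})$ on $L^2$. Hence
\[
\operatorname{Re}\fm(U,\cK U)\ge c\|U\|^2-C\varepsilon^{1/2}\|U\|\|\nu\|+(c-C\varepsilon^{1/2})\|\nu\|^2,
\]
with $c$ and $C$ independent of $\varepsilon$. Take $\varepsilon$ small.
\end{proof}

Now take two weak solutions on $[0,T_0]$ with the same data, labelled $i=1,2$. They may be equal. Put $v_i=\partial_t\eta_i$. We extend \emph{both} to $t<0$ by reflecting the \emph{second} one. More precisely, $\eta_i,v_i,U_i,S_i,\fp_i$ and the coefficients take the values of the second solution at $-t$. The terms $F_i-A_iU_i$, $K_i-B_iS_i$ and $\fq_i$ take minus these values. We keep the definition $\Phi_i=\partial_t\fp_i+\fq_i$.

The initial data agree, so no Dirac mass arises at $t=0$. Thus the first equation in \eqref{ref} and equation \eqref{refS} hold on $(-T_0,T_0)$. All differences of the two solutions vanish for $t<0$.

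\begin{proposition}\label{prop:half}
We have $\eta_i\in L^2H^{5/2}$. Locally in $(-T_0,T_0)$, we have $U_i,S_i\in\cX$, $v_i\in\cY$ and $\Phi_i\in\cY'$.
\end{proposition}

\begin{proof}
We drop the index $i$.

\emph{Step 1.} We prove an endpoint version of an estimate from \cite{MS}. Let $\Pi$ be the multiplier with symbol $|k|\mathbf 1_{|k|\le n}$. Test \eqref{weak} with $\phi=\Pi\eta-\int a\Pi\eta/\int a$ and $W=\cE(a\phi)$. Uniformly in $n$,
\[
\|\phi\|_{H^1}+\|W\|_{H^1}\lesssim1,\qquad\|\phi_t\|_{H^{-1/2}}+\|W_t\|\lesssim1+\|\eta_t\|_{H^{1/2}} .
\]
The bending term equals $\int\|\Pi^{1/2}\eta_{yy}\|^2\dd t$, and all other terms are bounded. Hence $\eta\in L^2H^{5/2}$, and so $\fq\in L^2H^{-3/2}$.

\emph{Step 2.} Let $\theta\in C_c^\infty(-T_0,T_0)$ and $\bar U=\theta U$. By Step 1, $\ddt\fm(\bar U,W)=\langle\bar F,W\rangle$, where $\bar F$ is a bounded functional on
\[
\mathcal W=\{W\in L^2V\cap L^4L^4:\ \fl W\in L^2H^{3/2}\}.
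\]
By Lemma \ref{lem:K}, $Z=\cK\bar U\in\mathcal W$. Integrate the equation over $(t,t+\sigma)$, test with $d_\sigma Z(t)$, and integrate in $t$. This gives
\begin{equation}\label{shift}
\int_\R\big(d_\sigma[\fm(\bar U,\cdot)]\big)(d_\sigma Z)\dd t=\int_\R\Big\langle\bar F(t),\int_0^\sigma\big(Z(t+s)-Z(t-s)\big)\dd s\Big\rangle\dd t .
\end{equation}
The integrand on the left equals $\fm_{t+\sigma}(d_\sigma\bar U,\cK d_\sigma\bar U)$ plus terms containing $d_\sigma M$ and $d_\sigma a^{-2}$. We have $\|d_\sigma a^{-2}\|_{L^\infty L^2}\lesssim\sigma$. So, by Lemma \ref{lem:K}, the left-hand side is at least
\[
c\|d_\sigma\bar U\|_{L^2L^2}^2-C\|d_\sigma M\|_{L^4L^4}^2\|\bar U\|_{L^4L^4}^2-C\sigma^2\|\bar U\|_{L^2V}^2 .
\]

Now integrate \eqref{shift} against $\sigma^{-2}\dd\sigma$ over $(\varsigma,1)$. On the right, $\bar F$ is paired with the convolution of $Z$ with the kernel
\[
\pm\operatorname{sgn}(s)\big(\max\{|s|,\varsigma\}^{-1}-1\big)\mathbf 1_{|s|<1}.
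\]
This is a truncated Hilbert kernel plus a kernel of $L^1$ norm at most $4$. By M.~Riesz's theorem, the convolution is bounded on $\mathcal W$ uniformly in $\varsigma$. Using Lemma \ref{lem:product} and letting $\varsigma\to0$, we get $[\bar U]<\infty$. So $U\in\cX$ locally.

\emph{Step 3.} It follows from Lemma \ref{lem:product} that, locally, $MU\in H^{1/2}L^2$, $v=a^{-1}\fl U\in\cY$ and $\fp\in\cY$. If $\xi$ has integral zero, we test the first equation in \eqref{ref} with $\cE\xi$ and get $|\langle\theta\Phi,\xi\rangle|\lesssim\|\xi\|_\cY$. The remaining component $\langle\Phi,1\rangle=\partial_t\int_\omega\fp+\langle\fq,1\rangle$ lies locally in $H^{-1/2}(\R)$. Hence $\Phi\in\cY'$ locally.

Finally, \eqref{refS} and \eqref{embed} give $\partial_t(\theta S)\in\cX'$. We test its Fourier transform with $\widehat{\theta S}$ and use $S\in L^2H^1$. This gives $\theta S\in\cX$.
\end{proof}

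\subsection{A resolvent estimate}
Let $M_0,A_0,a_0,\fm_0$ belong to a fixed displacement in $\cO$. Let $\Box_\lambda=\lambda^2-\gamma\lambda\partial_y^2+\partial_y^4$.

\begin{lemma}\label{lem:resolvent}
Suppose that $U\in V$, $e\in H^2$ and $\Phi\in H^{-1/2}$ satisfy
\[
\lambda M_0U+A_0U+\Phi\circ\fl=F\ \text{ in }V',\qquad\Box_\lambda e=a_0\Phi+g,\qquad\fl U=a_0\lambda e+b .
\]
Put $d=\|F\|_{\cX_\lambda'}+\|g\|_{\cY_\lambda'}+\|b\|_{\cY_\lambda}$. Then, uniformly in $\lambda$,
\[
\|U\|_{\cX_\lambda}+\|\lambda e\|_{\cY_\lambda}+\|\Phi\|_{\cY_\lambda'}\lesssim d,\qquad
\sum_k\jk^3\big(\jk+\big||\tau|-k^2\big|\big)^2|e(k)|^2\lesssim d^2 .
\]
\end{lemma}

\begin{proof}
Let $n=\|U\|_{\cX_\lambda}+\|\lambda e\|_{\cY_\lambda}+\|\Phi\|_{\cY_\lambda'}+d$.

Let $p_k$ be the symbol of $\Box_\lambda$. Since $\operatorname{Re}(\lambda+k^4/\lambda)>0$, we have $|p_k|\ge|\lambda-ik^2||\lambda+ik^2|$. Distinguishing $|\lambda|\ge k^2/2$ from $|\lambda|<k^2/2$, we obtain
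\[
|p_k|+\jk|\lambda|\gtrsim(|\lambda|+k^2)\big(\jk+\big||\tau|-k^2\big|\big).
\]
The second equation gives $\sum_kw_k^{-1}(|p_k|+\jk|\lambda|)^2|e(k)|^2\lesssim n^2$. Since $w_k\lesssim(|\lambda|+k^2)/\jk$, the second assertion holds with $n$ in place of $d$. In particular, $\|e\|_{H^{5/2}}\lesssim n$. It remains to prove $n\lesssim d$.

Test the first equation with $U$ and the second with $\lambda e$, and take real parts. The terms containing $\Phi$ cancel up to $\langle\Phi,b\rangle$. Korn's inequality gives
\begin{equation}\label{real}
\|U\|_{H^1}^2+\|\lambda e\|^2+\|e\|_{H^2}^2\lesssim dn .
\end{equation}

The third equation gives $\|\lambda e\|_{\cY_\lambda}\lesssim\|U\|_{\cX_\lambda}+d$. Testing the first equation with $\cE\xi$ bounds $\Phi$ by $C(\|U\|_{\cX_\lambda}+d)$ on functions $\xi$ of integral zero. For constants, we have $\|1\|_{\cY_\lambda}\sim|\lambda|^{1/2}$ and
\[
|\langle\Phi,1\rangle|=|\langle\Box_\lambda e-g,a_0^{-1}\rangle|\lesssim|\lambda|\,\|\lambda e\|_{H^{-1/2}}+\|\lambda e\|+\|e\|_{H^2}+|\lambda|^{1/2}d .
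\]
Altogether, $n\lesssim\|U\|_{\cX_\lambda}+(dn)^{1/2}$.

Finally, test the first equation with $\cK U$, and eliminate $\Phi$ by the other two. With $\xi=\fl U$,
\[
\lambda\,\fm_0(U,\cK U)=\langle F-A_0U,\cK U\rangle+\lambda\langle a_0^{-2}b,\Lambda\xi\rangle
-\langle e_{yyyy}-\gamma\lambda e_{yy}-g,a_0^{-1}\Lambda\xi\rangle .
\]
We have $\|e_{yyyy}-\gamma\lambda e_{yy}\|_{H^{-3/2}}\lesssim n$. So Lemma \ref{lem:K} and \eqref{real} give
\[
|\lambda|\|U\|^2\lesssim dn+n\|U\|_{H^1}\lesssim d^{1/2}n^{3/2}.
\]
Hence $n\lesssim d^{1/4}n^{3/4}$, that is, $n\lesssim d$.
\end{proof}

\subsection{The difference of two solutions}\label{sec:difference}
We treat two situations together. In both, the body force lies in $L^2L^\infty$.
\begin{itemize}
\item[(i)] The two solutions have the same data and are extended to $t<0$ as above.
\item[(ii)] The second solution is defined in a neighbourhood of $t=0$. The first is its translate by $\sigma\in(0,T)$, with translated forces.
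\end{itemize}
The subscript $12$ denotes the difference of a quantity for the two solutions, and the subscript $0$ refers to the displacement $\eta_2(0)$. Let $\chi\in C_c^\infty(-T,T)$ equal $1$ on $[-T/2,T/2]$, and put $\varpi=e^{-\mu t}\chi$. Define
\begin{gather*}
(\bar U,\bar S,e,\bar\Phi)=\varpi\,(U_{12},S_{12},\eta_{12},\Phi_{12}),\\
N=\|\bar U\|_\cX+\|\bar S\|_\cX+\|(\partial_t+\mu)e\|_\cY+\|\bar\Phi\|_{\cY'}+\|e\|_{L^\infty H^2}+\|e\|_{L^2H^{5/2}} .
\end{gather*}
Proposition \ref{prop:half} shows that $N<\infty$. The errors due to the cut-off and to the forces are measured by
\begin{align*}
\cR={}&\|e^{-\mu t}\chi'\,((MU)_{12},S_{12})\|_{\cX'}+\|e^{-\mu t}\chi'\eta_{12}\|_\cY+\|e^{-\mu t}[\Box,\chi]\eta_{12}\|_{\cY'}\\
&+\|\varpi\bff_{12}\|_{L^2(L^2+L^\infty)}+\|\varpi g_{12}\|_{L^2L^2}.
\end{align*}

\begin{proposition}\label{prop:difference}
There are $T>0$ and $\mu_0\ge1$ such that $N\lesssim\cR$ for all $\mu\ge\mu_0$, uniformly in $\mu$ and $\sigma$.
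\end{proposition}

\begin{proof}
Subtract the equations \eqref{ref} for the two solutions, multiply by $\varpi$, and take the Fourier transform in time. For almost every $\tau$, the transforms of $(\bar U,e,\bar\Phi)$ solve the system of Lemma \ref{lem:resolvent}. Its right-hand sides are the transforms of
\begin{align*}
F^\sharp&=-(\partial_t+\mu)\big((M_1-M_0)\bar U+\varpi M_{12}U_2\big)-(A_1-A_0)\bar U-\varpi A_{12}U_2+\varpi F_{12}+e^{-\mu t}\chi'(MU)_{12},\\
g^\sharp&=(a_1-a_0)\bar\Phi+\varpi a_{12}\Phi_2+\varpi g_{12}+e^{-\mu t}[\Box,\chi]\eta_{12},\\
b^\sharp&=(a_1-a_0)\varpi v_{12}+\varpi a_{12}v_2-a_0e^{-\mu t}\chi'\eta_{12}.
\end{align*}
In case (i) these equations hold across $t=0$, because $\eta_{12}$ and $v_{12}$ vanish there. In the same way, $(\partial_t+\mu+B_0)\bar S=K^\sharp$ with
\[
K^\sharp=-(B_1-B_0)\bar S-\varpi B_{12}S_2+\varpi K_{12}+e^{-\mu t}\chi'S_{12}.
\]
The operator $B_0$ satisfies G\aa rding's inequality, so $\|\bar S\|_\cX\lesssim\|K^\sharp\|_{\cX'}$ for large $\mu$.

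We have $\int(\jk+||\tau|-k^2|)^{-2}\dd\tau\lesssim\jk^{-1}$. Thus the second bound of Lemma \ref{lem:resolvent} controls $e$ in $L^2H^{5/2}$ and, by Cauchy--Schwarz in $\tau$, in $L^\infty H^2$. Therefore
\begin{equation}\label{linear}
N\lesssim\|F^\sharp\|_{\cX'}+\|K^\sharp\|_{\cX'}+\|g^\sharp\|_{\cY'}+\|b^\sharp\|_\cY .
\end{equation}
We show that the right-hand side is at most $o(1)N+C\cR$. Here $o(1)$ denotes a quantity that tends to zero as $T\to0$ and $\mu\to\infty$. Coefficients such as $M_1-M_0$ are continued as constants for $|t|>T$. The factors $U_2,v_2,\Phi_2$ are multiplied by a fixed cut-off equal to $1$ on $[-T,T]$.

\emph{Coefficients.} Let $c$ be one of the coefficients in \eqref{coeff}. By Lemma \ref{lem:product}, $\|c_1-c_0\|_\infty=o(1)$. Also $\|a_1-a_0\|_{L^\infty H^1}=o(1)$, and both differences are bounded in $\cA$.

The function $m=\varpi c_{12}$ is a linear combination of $\tilde e$ and $\nabla\tilde e$ with coefficients bounded in $\cA$. Hence $\|m\|_\cA\lesssim N$ and $\|m\|_{L^2L^2}\lesssim\mu^{-1}N$. It follows that $\|m\|_{L^\infty L^2}\lesssim\mu^{-1/2}N$, and then
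\begin{equation}\label{m}
\|m\|_\infty\lesssim\mu^{-1/6}N,\qquad\mu^{1/2}\|m\|_{L^4L^4}\lesssim\mu^{-1/12}N .
\end{equation}
In the same way, $\varpi a_{12}=|\varphi_y|\kappa e$ has norm $O(N)$ in $\cA$, norm $O(\mu^{-1}N)$ in $L^2H^{1/2}$, and norm $o(1)N$ in $L^\infty H^1$. Finally, $\varpi v_{12}=(\partial_t+\mu)e-e^{-\mu t}\chi'\eta_{12}$, so
\begin{equation}\label{v12}
\|\varpi v_{12}\|_\cY+\|\varpi\partial_t\Psi_{12}\|_{L^4L^4}+\|\varpi\partial_tP_{12}\|_{L^2L^2}\lesssim N+\cR .
\end{equation}

\emph{The time derivative.} By \eqref{half}, Lemma \ref{lem:product} and \eqref{m}, the first term of $F^\sharp$ is $o(1)N$ in $\cX'$. This step uses $[U_2]<\infty$, which Proposition \ref{prop:half} provides.

\emph{The boundary terms.} The $\cY'$ norm decreases with $\mu$. So Lemma \ref{lem:product} and $\Phi_2\in\cY'$ give $\|g^\sharp\|_{\cY'}\le o(1)N+C\cR$. For $\varpi a_{12}v_2$ we use Lemma \ref{lem:product} with $\mu=1$, together with
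\[
\mu^{1/2}\|\varpi a_{12}v_2\|_{L^2H^{-1/2}}\lesssim\mu^{1/2}\|e\|_{L^2H^{1/2}}\|v_2\|_{L^\infty L^2}\lesssim\mu^{-1/2}N .
\]
With \eqref{v12}, this gives $\|b^\sharp\|_\cY\le o(1)N+C\cR$.

\emph{The diffusion terms.} By \eqref{coeff},
\[
\|(\nabla_{\eta_1}-\nabla_{\eta_0})W\|\lesssim o(1)\|W\|_{H^1}+\|W\|_{L^4},\qquad
\|\varpi(\nabla_{\eta_1}-\nabla_{\eta_2})W\|\lesssim N\|W\|_{H^1}.
\]
By \eqref{embed}, $(A_1-A_0)\bar U$ is therefore $o(1)N$ in $\cX'$. The norm of $\varpi A_{12}U_2$ is at most $CN\|U_2\|_{L^2(-T,T;H^1)}=o(1)N$. The terms containing $B$ are treated in the same way.

\emph{The quadratic terms.} Each quadratic term in $F$ or $K$ is, up to a bounded coefficient, the integral of three factors, one of which is the test function. Two factors are taken in $L^4L^4$, from among $U$, $S$, $\Psi_t$, $W$, $Y$. The third is taken in $L^2L^2$, from among $P_t$, $\nabla_\eta U$, $\nabla_\eta W$, $\nabla^\Psi Y$.

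In the difference, $\varpi$ falls on the difference of one factor or of the coefficient. This costs $C(N+\cR)$, by \eqref{embed}, \eqref{m}, \eqref{v12} and the preceding display. At least one undifferenced factor of a solution remains, and its norm over $(-T,T)$ is $o(1)$. The terms linear in $S$ cost $C\mu^{-1/2}N+o(1)N$.

\emph{The body force.} It remains to compare $\int_\Omega\bff\circ\Psi\cdot(\nabla\Psi)W$ for $\eta_1$ and $\eta_2$, with the same $\bff$. Let $\bff$ be smooth at first, and differentiate along the segment from $\eta_2$ to $\eta_1$ in $\cO$. Write $(\nabla\bff)\circ\Psi=\nabla(\bff\circ\Psi)(\nabla\Psi)^{-1}$ and integrate by parts. The difference is then at most
\[
C\|\bff\|_{L^\infty}\|\eta_{12}\|_{H^2}\|W\|_{H^1}.
\]
By approximation this holds for all bounded $\bff$. So the force contributes $o(1)N+C\cR$.

We insert these bounds in \eqref{linear} and absorb $o(1)N$.
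\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:unique}]
In case (i), the forces agree and all differences vanish for $t<0$. So the functions in $\cR$ are supported in $T/2\le t\le T$. With $T$ and $\chi$ fixed, this gives $\cR\le C_T\mu^Ce^{-\mu T/2}$. By Proposition \ref{prop:difference},
\[
\|(U_{12},S_{12},\eta_{12})\|_{L^2(0,T/4;L^2)}\lesssim e^{\mu T/4}N\le C_T\mu^Ce^{-\mu T/4}\to0\qquad\text{as }\mu\to\infty .
\]
Thus the solutions agree on $[0,T/4]$. By weak continuity in time, we can restart at the last time up to which they agree. Hence they agree on their whole common interval.
\end{proof}

\section{Strong solutions}\label{sec:strong}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
All statements here are local in the open interval of existence. Say that the solution has \emph{regularity $r$} if $(U,S,\eta_t,\eta,\Phi)$ has $r$ time derivatives in $\cX\times\cX\times\cY\times L^2H^{5/2}\times\cY'$. By Proposition \ref{prop:half}, it has regularity $0$.

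Assume regularity $r$. We apply Proposition \ref{prop:difference} in case (ii), around an arbitrary interior time and with $\mu$ fixed. The first term of $\cR$ is $O(\sigma)$, since $MU,S\in H^{1/2}L^2$ and $H^{-1/2}L^2\subset\cX'$. The second term is $O(\sigma)$, since $\eta_t\in\cY$. The force terms are $O(\sigma)$ by assumption. For the remaining term, we have
\[
[\Box,\chi]\eta_{12}=2\chi'\partial_t\eta_{12}+\chi''\eta_{12}-\gamma\chi'\partial_y^2\eta_{12},\qquad H^{-1/4}L^2\subset\cY' .
\]
Moreover, $\eta_t,\eta_{yy}\in H^{r+1/4}L^2$, by \eqref{embed} and by interpolation between $H^rH^{5/2}$ and $H^{r+1}H^{1/2}$. Hence
\[
N\lesssim\cR\lesssim\sigma^{\min\{1,r+1/2\}} .
\]
Regularity $0$ thus implies regularity $2/5$, then $4/5$, and then $1$.

We now have $U,S\in H^1H^1$ and $\eta\in H^1H^{5/2}\cap H^2H^{1/2}$. Also $\Phi\in L^2H^{-1/2}$, because $(1+\tau^2)/w_k\gtrsim\jk^{-1}$. The shell equation in \eqref{ref} gives $\eta\in L^2H^{7/2}$, and so $\eta\in L^\infty H^3$ by interpolation. Thus the domains $\Oeta$ are uniformly of class $C^{2,1/2}$. Further, $P_t\in L^2L^4$ and $\Psi_t\in L^2L^\infty$. By the chain rule, $\bu_t,\rho_t,\bT_t\in L^2L^2$.

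For almost every $t$, the velocity solves the steady Stokes system with right-hand side
\[
\mathbf h=\bff+\Div\bT-\bu_t-(\bu\cdot\nabla)\bu
\]
and boundary values in $L^2H^{3/2}$. On a bounded $C^2$ domain and for $1<m<\infty$, the classical estimate \cite[Theorem IV.6.1]{Ga} reads
\[
\|\bu\|_{W^{2,m}}+\|\nabla p\|_{L^m}\lesssim\|\mathbf h\|_{L^m}+\|\bu\|_{W^{2-1/m,m}(\partial\Oeta)} .
\]
With $m=3/2$ it gives $\bu\in L^2L^\infty$. Then $\mathbf h\in L^2L^2$, and $m=2$ gives $\bu\in L^2H^2$ and $\nabla p\in L^2L^2$.

Integrating by parts in \eqref{weak}, we obtain \eqref{shell} up to a term $c(t)a$ with $c\in L^2$. We absorb this term into the pressure. Then \eqref{shell} shows that $\eta\in L^2H^4$. Finally, $\rho$ and $\bT$ solve Neumann problems for the Laplacian with right-hand sides in $L^2L^2$. Hence they lie in $L^2H^2$.
\end{proof}

\section{Conclusion}
For the two-dimensional diffusive Oldroyd-B fluid coupled to a shell, with or without shell viscosity, weak solutions are unique for any reference domain and spatially bounded body forces. They become strong at once if the forces have a time derivative. In the periodic channel they exist for all time and stay away from the wall. For general reference domains the proviso on degeneracies has to remain, by Remark \ref{rem:sharp}. We have not treated clamped shells, three-dimensional flow, or the model without centre-of-mass diffusion.

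\end{document}
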